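\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\e{\varepsilon}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cZ{\mathcal{Z}}
\def\fX{\mathfrak{X}}
\def\fY{\mathfrak{Y}}
\def\dd{\mathrm{d}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\title{Optimal bounds between ranks of tensors\\ arising from partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

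\begin{abstract}
Let $R_1,\dots,R_h$ be non-empty families of partitions of $\{1,\dots,d\}$. Karam proved that an order-$d$ tensor with bounded $R_i$-rank for every $i$ has bounded rank for the least common refinement of these families. Using a distributivity technique, we show that if every $R_i$-rank is at most $k$, then this last rank is at most $C_dk^{d-1}$, over every field. Apart from the value of $C_d$, no better bound in terms of $d$ and $k$ is possible. We also prove the other half of Karam's dichotomy with the optimal lower bound $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

The letter $\F$ denotes an arbitrary field. An \emph{order-$d$ tensor} is a multilinear form $T(x_1,\dots,x_d)$ on spaces $V_j=\F^{n_j}$, or equivalently the array of its coefficients. We call the indices $j\in[d]$ its \emph{legs}, and write $x_S=(x_j)_{j\in S}$. None of our constants depends on $\F$ or on the side lengths $n_j$.

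\subsection{Ranks arising from partitions, and their refinements}

The following notion is due to Naslund \cite{Naslund}. It includes the tensor rank, the slice rank, the partition rank and the ranks of all flattenings.

\begin{definition}
A \emph{product along} a partition $P$ of $[d]$ is a tensor $\prod_{J\in P}a_J(x_J)$. If $R$ is a non-empty family of partitions of $[d]$, then the \emph{$R$-rank} $\rk_RT$ is the least number of terms in an expression of $T$ as a sum of products along members of $R$. Different terms may use different members.
\end{definition}

We write $P\prec Q$ if each part of $P$ lies inside a part of $Q$, and $R\prec R'$ if each $P\in R$ satisfies $P\prec Q$ for some $Q\in R'$. The partition $P_1\wedge\dots\wedge P_h$ consists of the non-empty sets $J_1\cap\dots\cap J_h$ with $J_i\in P_i$. The \emph{least common refinement} of $R_1,\dots,R_h$ is
\[R_{[h]}=\{P_1\wedge\dots\wedge P_h: P_1\in R_1,\dots,P_h\in R_h\}.\]
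A partition refines a member of $R_{[h]}$ exactly when it refines a member of each $R_i$. In particular, repeating a family does not affect the $R_{[h]}$-rank. Finally, when all sides equal $n$, we put
\[\Delta_P(x)=\prod_{J\in P}\ \sum_{t=1}^n\ \prod_{j\in J}x_{j,t}.\]

\subsection{Karam's dichotomy and the known bounds}

The main theorem of Karam \cite{Karam} is a dichotomy. If $R_{[h]}\nprec R$, then some $\Delta_P$ has $R_i$-rank $1$ for all $i$ and $R$-rank at least $n^{c(d)}$, where $c(d)=3^{-2^{d+1}}$. If $R_{[h]}\prec R$, then the $R$-rank is bounded by a function of the $R_i$-ranks.

The function in the second half is not estimated in \cite{Karam}. It comes from a recursion in which the function for a smaller order is iterated a number of times that grows with the ranks. Good bounds were known when each $R_i$ consists of a single bipartition and $R_{[h]}$ gives the tensor rank: if these flattenings have rank at most $k$, then Draisma, Kushilevitz and Weinreb \cite[Theorem 3.9]{DKW} bound the tensor rank by $k^{2(d-1)}$. Sums of products along incompatible partitions have also been studied algorithmically by Sheshadri \cite[Section 13]{Sheshadri}, who tests them for vanishing by slicing their factors. For general families we know of no earlier bound $C_dk^{a(d)}$ with $a(d)$ polynomial in $d$.

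The first half, which concerns a problem of Naslund \cite[Problem 13]{Naslund}, has received more attention. Zhu, Ren and Liu \cite[Section 1]{ZRL} report linear lower bounds for it due to Peng. We know that work only through their account, and claim no novelty for the linear order of growth.

\subsection{Main results}

We first record an exact form of the lower bound.

\begin{theorem}\label{lower}
If a partition $P$ of $[d]$ refines no member of $R$, then $\rk_R\Delta_P\ge n$.
\end{theorem}

Our principal result is the following upper bound.

\begin{theorem}\label{upper}
For every $d\ge1$ there is a constant $C_d$ with the following property. If $h,k\ge1$ are integers, $R_1,\dots,R_h$ are non-empty families of partitions of $[d]$, and $T$ is an order-$d$ tensor with $\rk_{R_i}T\le k$ for every $i$, then
\[\rk_{R_{[h]}}T\le C_d\,k^{d-1}.\]
\end{theorem}

Together they give a quantitative form of the dichotomy.

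\begin{theorem}\label{main}
Let $d\ge2$, and let $R_1,\dots,R_h,R$ be non-empty families of partitions of $[d]$.
\begin{enumerate}
\item If $R_{[h]}\nprec R$, then for every $n$ some tensor with sides $n$ has $R_i$-rank $1$ for every $i$ and $R$-rank at least $n$.
\item If $R_{[h]}\prec R$, then every order-$d$ tensor satisfies
\[\rk_RT\le C_d\Big(\max_{i\in[h]}\rk_{R_i}T\Big)^{d-1}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
For Item 1, apply Theorem \ref{lower} to a member $P$ of $R_{[h]}$ that refines no member of $R$. In Item 2 we have $\rk_R\le\rk_{R_{[h]}}$, so Theorem \ref{upper} applies.
\end{proof}

Both bounds are optimal in general. If $R$ contains a partition $\{\{j\},\{j\}^c\}$, then no tensor with sides $n$ has $R$-rank above $n$. For Item 2, take $R_i=\{\{\{i\},\{i\}^c\}\}$ for $i\in[d-1]$ and
\[T(x)=\sum_{a\in[k]^{d-1}}x_{1,a_1}\cdots x_{d-1,a_{d-1}}\,x_{d,a}.\]
Every $R_i$-rank equals $k$. The $R_{[d-1]}$-rank is the tensor rank, and the flattening at the last leg shows that it equals $k^{d-1}$.

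Our proof does not give an explicit $C_d$. It also leaves open the best exponent when $h$ is required to be less than $d-1$. That exponent must grow as a power of $d$ even for two families, so there is in particular no bound proportional to the product of the $R_i$-ranks.

\begin{proposition}
Let $m$ be a power of $2$ and let $P$ be a partition of $[2m]$ into pairs. Let $R_1=\{P\}$, and let $R_2$ consist of the bipartitions that separate every pair of $P$. Then, as $n\to\infty$,
\[\rk_{R_1}\Delta_P=1,\qquad \rk_{R_2}\Delta_P\le n^{\sqrt m+o(1)},\qquad \rk_{R_{[2]}}\Delta_P=n^m.\]
\end{proposition}

\begin{proof}
The last rank is the tensor rank, and is computed by flattening along a member of $R_2$. For the middle one we use the following known fact, a case of \cite[Theorem 2.2]{ZRL}, where its origin is discussed. Over every field, $\Delta_{\{\{1,4\},\{2,3\}\}}$ with sides $N$ is a sum of two tensors whose flattenings along $12|34$ and $13|24$, respectively, have rank at most $N^{\sqrt2+o(1)}$.

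Suppose that $\Delta_P$ is a sum of $O_m(1)$ tensors, each with rank at most $N=n^{\sqrt m+o(1)}$ along one member of $R_2$. This holds for $m=1$. A product of two such tensors in disjoint variables is the image of the above order-$4$ tensor under linear maps on its four legs. The quoted fact therefore gives the same statement for $2m$.
\end{proof}

Section \ref{technique} develops the distributivity technique. Section \ref{seclower}, which is independent of it, proves Theorem \ref{lower}, and Section \ref{secupper} proves Theorem \ref{upper}.

\section{The distributivity technique}\label{technique}

We identify each $V_j$ with its dual and write $V_S=\bigotimes_{j\in S}V_j$. A tensor can then be read as a $V_S$-valued multilinear map of the variables outside $S$. To \emph{merge} a set $J$ of legs is to treat $V_J$ as a single leg. A \emph{product across} $S$ is a tensor $f(x_S)g(x_{S^c})$. We say that $S$ \emph{splits} $J$ if both $J\cap S$ and $J\setminus S$ are non-empty.

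Given subspaces $U_j\subset V_j$ and projections $p_j$ onto them, put
\[I(U)=\sum_jU_j\otimes V_{[d]\setminus\{j\}},\qquad \Pi_U=\prod_j(1-p_j).\]
The operator $\Pi_U$ kills $I(U)$, and
\begin{equation}\label{peel}
T-\Pi_UT=\sum_jp_j\prod_{i<j}(1-p_i)T.
\end{equation}
The right-hand side is a sum of $\sum_j\dim U_j$ tensors $u(x_j)T'$, where $T'$ arises from $T$ by fixing $x_j$ and applying linear maps to the other legs.

\subsection{Two examples}

\begin{example}\label{ex1}
Suppose that a matrix $T(z)$ depends linearly on a vector $z$ of indeterminates and has rank $k$ over $\F(z)$. Write $T(z)=AB$ with inner dimension $k$. Differentiating in a direction $y$ gives
\[T(y)=(\partial_yA)B+A(\partial_yB),\]
a decomposition of the order-$3$ tensor $T$ into $2k$ products. Thus a decomposition of a generic slice extends to the tensor at the cost of a constant factor. Differentiating rank factorisations in this way is an idea of Cohen and Moshkovitz \cite{CM}; see also Moshkovitz and Zhu \cite{MZ}.
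\end{example}

\begin{example}
For $a,b\in\F^r$, let $\beta(a,b)$ be the Kronecker product of $ab^{\mathsf T}$ with the $k\times k$ identity matrix. All values of $\beta$ have rank at most $k$, but their span contains a matrix of rank $rk$. Passing to linear spans can therefore lose a power of $k$ at every step of an induction. We will work with short sums of values instead.
\end{example}

\subsection{Classes of multilinear maps}\label{setting}

We use an ultrafilter to turn rank conditions into linear subspaces, in the spirit of Erman, Sam and Snowden \cite{ESS}, but with ranks that tend to infinity.

Fix a non-principal ultrafilter on $\mathbb N$, a sequence of fields $\F=\F_\nu$, and a sequence of integers $k=k_\nu\to\infty$. All objects in the rest of this section are sequences indexed by $\nu$, and statements about them are meant for all $\nu$ in a set of the ultrafilter. Numbers of legs and of variables, and sizes of collections called finite, do not depend on $\nu$. We write $a\lesssim b$ for $a\le k^{o(1)}b$. A \emph{scale} is either $0$ or $k^\alpha$ with $\alpha\ge0$ fixed.

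We work over $K=\F(t_1,t_2,\dots)$, with spaces $K^n$ of dimension $n\le k^{O(1)}$. An array is \emph{tame} if its entries are quotients of polynomials whose degrees are uniformly at most $k^{o(\log k)}$. \emph{All arrays, including those in decompositions, are required to be tame.} This will matter only when we return to a finite field.

Tameness is preserved by sums, products and determinants of polynomial size, by division, and by partial derivatives. By Cramer's rule, kernels, images, complements and projections can be chosen tame, and without introducing new indeterminates. These are the only operations that we use. Tame scalars form a field, and the tensors on given legs form a vector space over it. A \emph{space of tensors} is a linear subspace of this vector space.

\begin{definition}
Let $\gamma(\xi_1,\dots,\xi_q)$ be a multilinear map with values in a space $W$. A \emph{substitution} of $\gamma$ is a map
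\[u_0(x_{S_0})\,\gamma\big(u_1(x_{S_1}),\dots,u_q(x_{S_q})\big),\]
where the $u_i$ are multilinear, $u_0$ is scalar-valued, and the possibly empty sets $S_i$ are disjoint and cover the new variables. Let $\gen\gamma$ be the set of sums of $\lesssim1$ substitutions of $\gamma$.

A \emph{class} on $W$ is a set $Y$ of $W$-valued multilinear maps which contains the zero maps, is closed under addition of maps in the same variables, and contains $\gen\gamma$ whenever it contains $\gamma$.
\end{definition}

Each $\gen\gamma$ is a class, and so are finite sums and intersections of classes. Finitely many members of a class $Y$ always lie in $\gen\gamma$ for a single $\gamma\in Y$. To see this, multiply them by scalar variables until they have the same positive number of variables, and take their direct sum.

If $S\subset J$, then a class on $V_S$ gives a class on $V_J$, by reading the legs of $J\setminus S$ as variables. We keep the same name for it and say that it is \emph{located at} $S$. Once the legs and variables are specified, a class gives a space of tensors, again with the same name. For a scale $w$ we use the following notation.
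\begin{itemize}
\item $\cF_j(w)$ is the class of maps with values in a subspace of $V_j$ of dimension $\lesssim w$.
\item For a pair $e=\{i,j\}$, the class $\cH_e(w)=\cH_{ij}(w)$ on $V_e$ consists of the sums of $\lesssim w$ products across sets that split $e$. It equals $\gen\gamma$, where $\gamma(A,B)=AB$ is the matrix product with inner dimension $\lceil w\rceil$.
\item $\cN_J(w)=\sum_{e\subset J}\cH_e(w)$ consists of the sums of $\lesssim w$ products across sets that split $J$. It is zero if $|J|=1$.
\item $\cE(w)=\bigcap_e\cH_e(w)$, over all pairs of legs. We write $\cE_P(w)$ for the space defined in the same way after each part of a partition $P$ has been merged.
\end{itemize}

A vector $z$ of distinct indeterminates is \emph{fresh} if they do not occur in the arrays under discussion. For a multilinear map $\beta$, put
\[(\partial_z\beta)(x,y)=\sum_ay_a\frac{\partial\beta}{\partial z_a}(x),\]
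where the derivatives act on coefficients.

\begin{lemma}\label{diff}
If $z$ does not occur in $\gamma$ and $\beta\in\gen\gamma$, then $\partial_z\beta\in\gen\gamma$. If $z$ does not occur in a multilinear map $T(x,y)$, then $\partial_z(T(\cdot,z))=T$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the derivative of a substitution of $\gamma$ is a sum of $q+1$ substitutions. The second statement is linearity in $y$.
\end{proof}

We may therefore replace variables by fresh vectors, decompose the result, and \emph{differentiate back}. For instance, $T\in\cH_{ij}(w)$ if and only if its \emph{generic $ij$-slice}, the matrix obtained by giving fresh values to all other variables, has rank $\lesssim w$. No $ij$-slice has larger rank than the generic one.

\subsection{Expanding, lifting and merging}

The first of our three lemmas iterates the idea of Example \ref{ex1}.

\begin{lemma}[Expanding]\label{tree}
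Let $d\ge2$, let $G$ be a graph on $[d]$, and suppose that the generic $ij$-slice of an order-$d$ tensor $T$ has rank at most $r$ for every non-edge $ij$. Then $T$ is a sum of $O_d(1)$ tensors, each with one of the following properties.
\begin{enumerate}
\item Its flattening at some single leg has rank at most $r$.
\item There is a non-discrete partition $P$ of $[d]$ into cliques of $G$ such that any two parts are separated by a union of parts across which the tensor has rank at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{network} is a tree with each leg assigned to a node, a space of dimension at most $r$ on each edge, and a tensor at each node on its legs and incident edges. It represents the tensor obtained by contracting the edges.

Consider a tensor of order at most $d$, and a set $I\subset[d]$ of its legs within which the rank hypothesis holds. We show by induction on $|I|$ that it is a sum of $O_d(1)$ networks in which the legs of $I$ at each node form a clique. If $I$ is a clique, one node suffices. Otherwise take a non-edge $ij$ in $I$, and let $H$ be the generic $ij$-slice, which we may assume non-zero. Let $M$ be an invertible submatrix of maximal size, and let $B$ and $C$ consist of the columns and of the rows of $H$ through $M$. Then $H=BM^{-1}C$.

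Differentiate back, using $\partial(M^{-1})=-M^{-1}(\partial M)M^{-1}$. The tensor becomes a sum of $O_d(1)$ terms
\[\pm B_{S_0}M^{-1}M_{S_1}M^{-1}\cdots M_{S_{q-1}}M^{-1}C_{S_q},\]
where a subscript lists the variables that have been restored in that factor. After absorbing each $M^{-1}$ into a neighbour, this is a network on a path, with $i$ and $j$ at opposite ends. Each node arises from our tensor by fixing variables and applying linear maps that turn one or both of the legs $i,j$ into edges. So it has order at most $d$, carries fewer legs of $I$, and satisfies the hypothesis on these legs. Expanding every node completes the induction.

Now take $I=[d]$. In each network, the non-empty sets of legs at the nodes form a partition $P$ into cliques, and each edge gives a flattening of rank at most $r$. This is the second property unless $P$ is discrete. In that case, root the tree at a node with a leg, and take a farthest node with a leg. The edge above it separates its leg from all the others.
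\end{proof}

\begin{corollary}\label{leaves}
With at least two legs, $\cE(w)\subset\sum_j\cF_j(w)$. Moreover, every tensor in $\cE_P(k)$ is a sum of $\lesssim k^{|P|-1}$ products along $P$.
\end{corollary}

\begin{proof}
For the first statement take $G$ to be empty. By \eqref{peel} and induction on $d$, the same case shows that an order-$d$ tensor whose matrix slices all have rank at most $r$ has tensor rank $O_d(r^{d-1})$. Apply this with the parts of $P$ merged.
\end{proof}

The next lemma makes the summands of a decomposition inherit properties of their sum.

\begin{lemma}[Lifting]\label{lift}
Let $Y_1,\dots,Y_r$ be finitely many classes located at a leg $s$, and let $T\in\sum_cY_c$. Then $T=\sum_c\widehat T_c$, where $\widehat T_c\in Y_c$ and, for all legs $i,j\ne s$, the tensor $\widehat T_c$ lies in
\begin{enumerate}
\item every class located at $j$ that contains $T$;
\item every $\cH_{sj}(w)$ that contains $T$;
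\item every $\cH_{ij}(w)$ such that $T\in\cH_{ij}(w)\cap\cH_{sj}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\sum_cT_c$ with $T_c\in Y_c$, and read these as $V_s$-valued maps of variables $x_1,\dots,x_q$. We may assume $q\ge1$ and $T\neq0$. Let $z=(z_1,\dots,z_q)$ be fresh, and let $\dd$ be the exterior derivative in $z$. Choose coordinates $u=(u_a)$ of the map $T$ such that the differentials $\dd u_a(z)$ are a basis of the $K$-span $\Theta$ of the differentials of all coordinates of $T(z)$. Choose $K$-linear combinations $D_a$ of the partial derivatives in $z$ with $D_au_b(z)=1_{a=b}$.

If $f\in K$ and $\dd f\in\Theta$, then
\begin{equation}\label{chain}
\dd f=\sum_a(D_af)\,\dd u_a(z).
\end{equation}
Applying $\dd$ gives $\sum_a\dd(D_af)\wedge\dd u_a(z)=0$. On extending the $\dd u_a(z)$ to a basis of all differentials, we see that $\dd(D_af)\in\Theta$ for every $a$. Hence \eqref{chain} holds for all coordinates of all vectors $D_{a_p}\cdots D_{a_1}T(z)$.

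For $\beta\in\{T,T_1,\dots,T_r\}$ define
\begin{align*}
\Gamma^\beta_p(\xi^1,\dots,\xi^p)&=\sum_{a_1,\dots,a_p}\xi^1_{a_1}\cdots\xi^p_{a_p}\,D_{a_p}\cdots D_{a_1}\beta(z),\\
\widehat\beta(x)&=\sum_{\{S_1,\dots,S_p\}}\Gamma_p^\beta\big(u(x_{S_1},z_{S_1^c}),\dots,u(x_{S_p},z_{S_p^c})\big).
\end{align*}
The last sum is over all partitions of $[q]$, with parts ordered by their least elements. Lemma \ref{diff} gives $\Gamma_p^\beta\in\gen\beta$, so $\widehat T_c\in Y_c$. Clearly $\widehat T=\sum_c\widehat T_c$.

We also have $\widehat T=T$. Indeed, apply $\partial_{z_1},\dots,\partial_{z_q}$ in turn to $T(z)$. When $\partial_{z_j}$ falls on an argument $u$, it adds $j$ to the corresponding part. When it falls on $\Gamma_p^T$, it produces $\Gamma^T_{p+1}$ with the new part $\{j\}$, by \eqref{chain}.

Finally, consider one term of $\widehat T_c$, and let $S$ be the part containing $j$. As a tensor, this term is $T$ with the variables in $S$ left intact, those in $[q]\setminus S$ fixed, and $x_s$ replaced by a multilinear function of the legs outside $S$. This proves Item 1, and Item 3 when $i\in S$. If $i\notin S$, including the case $i=s$, then the $ij$-slices of the term factor through $sj$-slices of $T$. This proves the remaining cases.
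\end{proof}

Let $J$ be a non-empty set of legs. Let $X$ be either a class located at a singleton $S$, or $\cH_S(w)$ for a pair $S$. We define a space of tensors $X^J\subset X$ as follows. If $S\subset J$, then $X^J=X$. Otherwise $X^J$ is the space given by the same condition after $J$ has been merged. In particular, for $S\not\subset J$, the space $\cH_S(w)^J$ consists of the sums of $\lesssim w$ products across sets that split $S$ but not $J$. Sorting the products shows that
\begin{equation}\label{sort}
\cH_S(w)\subset\cH_S(w)^J+\cN_J(w).
\end{equation}

\begin{lemma}[Merging]\label{merge}
For $X,S,J$ as above and every scale $v$,
\[X\cap\cN_{J\cup S}(v)\subset X^J+\cN_J(v).\]
\end{lemma}

\begin{proof}
There is nothing to prove if $S\subset J$. Suppose that $X=\cH_S(w)$. If $w\le v$, use \eqref{sort}. If $w>v$ and $|S\cap J|=1$, note that a set which splits $J\cup S$ but not $J$ splits $S$. If $w>v$ and $S\cap J=\emptyset$, take an $\cN_{J\cup S}(v)$-decomposition and remove the products across sets that split $S$. Their sum lies in $X$ and is covered by \eqref{sort}.

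For either kind of $X$, we are left with $S\cap J=\emptyset$ and a decomposition in which $S$ is never split. By Lemma \ref{diff} we may give fresh values to the legs outside $J\cup S$. We obtain a $V_S$-valued map
\[\beta(x_J)=\sum_{l=1}^rf_l(x_{J_l})\,g_l(x_{J\setminus J_l}),\qquad r\lesssim v,\quad\emptyset\ne J_l\subset J,\]
with scalar-valued $f_l$. It suffices to show that every such map can be written as
\begin{equation}\label{mergeclaim}
\beta=\lambda(u(x_J))+\delta,
\end{equation}
where $\lambda\in\gen\beta$ is a linear map on a space of dimension $\lesssim v$, the map $u$ is multilinear, and $\delta\in\cN_J(v)$. Indeed, $u$ is a linear function of the merged variable.

We induct on $|J|$. If $|J|=1$, then $\beta$ is linear of rank at most $r$, and we let $\lambda$ be its restriction to a complement of its kernel. Otherwise pick $j\in J$. Project $x_j$ onto the common kernel of those $f_l$ with $J_l=\{j\}$. This replaces $\beta$ by a substitution of itself and changes it by an element of $\cN_J(v)$. So we may assume that no $J_l$ equals $\{j\}$.

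Give $x_j$ a fresh value $z$. The inductive hypothesis yields $\beta(z,\cdot)=\lambda(u)+\delta$, and then
\[\beta=\lambda(\partial_zu)+(\partial_z\lambda)(u,x_j)+\partial_z\delta.\]
The middle term is a sum of $\lesssim v$ products across $J\setminus\{j\}$, and the last term lies in $\cN_{J\setminus\{j\}}(v)$. This proves \eqref{mergeclaim}.
\end{proof}

\subsection{The main distributivity statement}

Let $\fX=(X_b)$ be a finite family of subspaces of a vector space. A basis of a subspace $\cM$ is \emph{adapted} to $\fX$ if each $\cM\cap X_b$ is spanned by a subset of it. We call $\fX$ \emph{distributive} if the whole space has an adapted basis. This property passes to subfamilies, and survives adjoining sums and intersections of members. Any two subspaces form a distributive family.

Write $X_A=\bigcap_{a\in A}X_a$. The first part of the next lemma is standard; see \cite[Chapter 1]{PP}.

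\begin{lemma}\label{lattice}
\begin{enumerate}
\item The family $\fX$ is distributive if and only if, for all index sets $A,B$,
\begin{equation}\label{D}
X_A\cap\sum_{b\in B}X_b=\sum_{b\in B}X_{A\cup\{b\}}.
\end{equation}
\item Let $\cM,\cQ$ be subspaces such that $\cM\cap\cQ$ has a basis adapted to $\fX$. Suppose that there are subspaces $\cG\subset\cM$ and $X_b^\circ\subset X_b$ which together with $\cQ$ form a distributive family, and which satisfy
\[\cM\subset\cG+\cQ,\qquad\cM\cap X_b\subset X_b^\circ+\cQ\quad\text{for all }b.\]
Then $\cM$ has a basis adapted to $\fX$.
\end{enumerate}
\end{lemma}

\begin{proof}
An adapted basis gives \eqref{D}. Conversely, choose a complement $W_A$ of $\sum_{b\notin A}X_{A\cup\{b\}}$ in each $X_A$. By downward induction, $X_A=\sum_{A'\supset A}W_{A'}$. Suppose that $\sum_Aw_A=0$ with $w_A\in W_A$, and let $A$ be minimal with $w_A\neq0$. Then $w_A\in X_A\cap\sum_{b\notin A}X_b$, which contradicts \eqref{D}. So the sum of the $W_A$ is direct, and bases of them form an adapted basis.

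For Item 2, take a basis adapted to $\cG$, $\cQ$ and the $X_b^\circ$. Let $Z$ be the set of its vectors in $\cG\setminus\cQ$. Then $\cM=\operatorname{span}Z\oplus(\cM\cap\cQ)$. If $T\in\cM\cap X_b$, then its first component is spanned by $Z\cap X_b^\circ$, so its second component also lies in $X_b$. Adjoin $Z$ to the given basis of $\cM\cap\cQ$.
\end{proof}

A finite family of classes is called distributive if it gives a distributive family of spaces for every choice of variables.

\begin{theorem}\label{dist}
For each $s\in[m]$, let $\fY_s$ be a finite distributive family of classes on $V_s$. Let $\Omega$ be a finite set of scales. Then the members of $\fY_1,\dots,\fY_m$, together with the classes $\cH_e(w)$ for pairs $e\subset[m]$ and $w\in\Omega$, form a distributive family of classes on $V_{[m]}$.
\end{theorem}

\begin{proof}
We induct on $m$, the case $m=1$ being the hypothesis. After two reductions, we build an adapted basis one scale at a time.

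\medskip\noindent\textbf{Step 1: One class at each leg suffices.}
We treat the legs one at a time. Fix $s$, and let $\fX$ consist of all our classes except those of $\fY_s$. Assume that $\fX\cup\{Y\}$ is distributive for every class $Y$ on $V_s$. We show that $\fX\cup\fY_s$ is distributive.

First, for any finitely many classes $Y_c$ on $V_s$,
\begin{equation}\label{liftsum}
X_A\cap\sum_cY_c=\sum_c(X_A\cap Y_c).
\end{equation}
It is enough to consider a vector $T$ of the left-hand side that belongs to a basis adapted to $\fX\cup\{\sum_cY_c\}$. We have $\cH_{ij}(w)\subset\cH_{si}(w)+\cH_{sj}(w)$. So if this basis vector lies in $\cH_{ij}(w)$ with $w\in\Omega$, then it lies in $\cH_{si}(w)$ or in $\cH_{sj}(w)$. Lemma \ref{lift} now gives summands in $X_A$, as required.

We verify \eqref{D} for $\fX\cup\fY_s$. Let $Y$ be an intersection and $Y'=\sum_cY_c$ a sum of members of $\fY_s$, and let
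\[T\in X_A\cap Y\cap\Big(Y'+\sum_{b\in B}X_b\Big).\]
By distributivity of $\fX\cup\{Y'\}$ we can write $T=T'+T''$, with $T'\in X_A\cap Y'$ and $T''\in\sum_bX_{A\cup\{b\}}$. Note that $T''\in Y+Y'$. Distributivity of $\fX\cup\{Y+Y'\}$, followed by \eqref{liftsum}, gives $T''=T_1+T_2$ with
\[T_1\in\sum_{b\in B}(X_{A\cup\{b\}}\cap Y),\qquad T_2\in X_A\cap Y'.\]
Thus $T-T_1=T'+T_2\in X_A\cap Y\cap Y'$. As $\fY_s$ is distributive, $Y\cap Y'=\sum_c(Y\cap Y_c)$. By \eqref{liftsum} again, $T-T_1\in\sum_c(X_A\cap Y\cap Y_c)$. This proves \eqref{D}.

\medskip\noindent\textbf{Step 2: Removing the variables and enlarging the classes.}
There is now one class $Y_s$ at each leg. An instance of \eqref{D} starts from finitely many tensors, so we may assume that $Y_s=\gen{\gamma_s}$. Giving fresh values and differentiating back, we may also assume that there are no variables besides the $m$ legs.

Fix $\e>0$. For a map $\gamma$, let $L_\e(\gamma)$ be the class of maps with values in the sum of the images of $\lesssim k^\e$ one-variable substitutions of $\gamma$. Put $Y_s^\e=\gen{\gamma_s}+L_\e(\gamma_s)$. Every member of $Y_s^\e$ is a sum of $\lesssim k^\e$ substitutions of $\gamma_s$. Moreover,
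\begin{equation}\label{sat}
L_\e(\beta)\subset Y_s^\e\qquad\text{for every }\beta\in Y_s^\e.
\end{equation}
Indeed, write $\beta=\beta'+\beta''$ with $\beta'\in\gen{\gamma_s}$ and $\beta''\in L_\e(\gamma_s)$. Then $L_\e(\beta')\subset L_\e(\gamma_s)$, while all substitutions of $\beta''$ take values in the same subspace as $\beta''$. Property \eqref{sat} will keep losses of $k^\e$ from accumulating.

It suffices to prove distributivity with $Y_s^\e$ in place of $Y_s$, for every $\e$. To see this, fix an instance of \eqref{D}, and solve it with $\e=1/r$ for each $r\ge1$. On some set $A_r$ of the ultrafilter, all memberships in the $r$th solution are witnessed by at most $k^{2/r}$ substitutions of the relevant generators, with degrees at most $k^{(\log k)/r}$. We may take the $A_r$ decreasing, with $\min A_r\ge r$. For each $\nu\in A_1$, use the solution with the largest $r$ such that $\nu\in A_r$. This solves the original instance.

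From now on we write $Y_s$ for $Y_s^\e$. Enlarge $\Omega$ so that it contains $0$, $1$ and a scale exceeding all $\dim V_s$, and so that consecutive non-zero scales have ratio at most $k^\e$. Let $\fX$ be the resulting family, and call a space \emph{good} if it has a basis adapted to $\fX$. The space $\cE(0)$ is zero, and $\cE(w)$ is the whole space at the largest scale. So it remains to show, for consecutive scales $v<w$ of $\Omega$, that if $\cE(v)$ is good then $\cE(w)$ is good. Put $\cN=\cN_{[m]}(v)$.

\medskip\noindent\textbf{Step 3: The space $\cE(w)\cap\cN$ is good.}
List the subsets of $[m]$ with at least two elements as $J_1,\dots,J_q=[m]$, in order of non-decreasing size. Put
\[\cM_a=\cE(w)\cap\bigcap_{b>a}\cN_{J_b}(v).\]
Then $\cM_0=\cE(v)$ and $\cM_{q-1}=\cE(w)\cap\cN$. Let $1\le a<q$, and assume that $\cM_{a-1}$ is good. With $J=J_a$, we apply Lemma \ref{lattice}(2) to
\[\cM=\cM_a,\quad\cQ=\cN_J(v),\quad X^\circ=X^J,\quad
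\cG=\bigcap_e\cH_e(w)^J\cap\bigcap_{b>a}\sum_{e\subset J_b}\cH_e(v)^J.\]
We have $\cM\cap\cQ=\cM_{a-1}$ and $\cG\subset\cM$.

Since $|J|<m$, the members of $\fX$ located inside $J$ form a distributive family of classes on $V_J$, by induction. Merging $J$ leaves $m-|J|+1<m$ legs. A second use of the inductive hypothesis shows that the spaces $X^J$ form a distributive family. Both $\cQ$ and $\cG$ are built from them by sums and intersections.

If $X\in\fX$ is located at $S\not\subset J$, then $J\cup S$ comes after $J$ in our list, so $\cM\subset\cN_{J\cup S}(v)$. Lemma \ref{merge} gives $\cM\cap X\subset X^J+\cQ$. This inclusion is trivial if $S\subset J$. Using it for $X=\cH_e(w)$, together with \eqref{sort} and distributivity, we get
\[\cM\subset\bigcap_e\big(\cH_e(w)^J+\cQ\big)\cap\bigcap_{b>a}\Big(\sum_{e\subset J_b}\cH_e(v)^J+\cQ\Big)=\cG+\cQ.\]
Hence $\cM_a$ is good.

\medskip\noindent\textbf{Step 4: The space $\cE(w)$ is good.}
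Put $\cQ_j=\cN+\sum_{s<j}\cF_s(w)$. By Corollary \ref{leaves}, $\cE(w)\subset\cQ_{m+1}$. So we assume that $\cE(w)\cap\cQ_j$ is good and show that $\cM=\cE(w)\cap\cQ_{j+1}$ is good. For every leg $i$ we have
\begin{equation}\label{Nsplit}
\cN=\cF_i(v)+\cN_{[m]\setminus\{i\}}(v).
\end{equation}

Let $\fX_0$ consist of the members of $\fX$ whose location avoids $j$, and of the spaces $\cF_s(w)$ with $s\neq j$. It has two classes at each leg $s\ne j$. Reading $x_j$ as a variable, the inductive hypothesis shows that it is distributive.

Let $\cL\subset Y_j$ be the space of tensors which, as $V_j$-valued maps, take values in the image of a one-variable member of $Y_j$. We claim that
\[\fX_1=\fX_0\cup\{\cF_j(v),\cF_j(w),\cL\}\]
is distributive. In an instance of \eqref{D}, the given memberships in the last three spaces are witnessed by subspaces $U'\subset U$ and $L$ of $V_j$. So we may replace these three spaces by the tensor products of $U'$, $U$ and $L$ with $V_{[m]\setminus\{j\}}$. A flag and a subspace have a common adapted basis. Thus $V_j$ is a direct sum of at most six subspaces, of which $U'$, $U$ and $L$ are partial sums. The associated projections preserve every member of $\fX_0$, and on each summand each of the three new conditions is either vacuous or forces zero. Hence \eqref{D} holds summand by summand, which proves the claim.

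Next we show that
\begin{equation}\label{linearise}
Y_j\cap\cQ_{j+1}\subset\cL+\cQ_j.
\end{equation}
Take $T$ in the left-hand side and fix $i\ne j$. By \eqref{Nsplit},
\[T\in\cF_j(w)+\cN_{[m]\setminus\{i\}}(v)+\Big(\cF_i(v)+\sum_{s<j}\cF_s(w)\Big).\]
Projections at legs other than $j$, as in \eqref{peel}, remove the bracketed terms. They keep $T$ in $Y_j$ and change it by an element of $\cQ_j$. Now apply the inductive hypothesis to the legs $[m]\setminus\{i\}$, with the two classes $Y_j$ and $\cF_j(w)$ at $j$. It shows that $T\in(Y_j\cap\cF_j(w))+\cN$. We may therefore assume that $T\in Y_j$ takes values in a subspace $U\subset V_j$ with $\dim U\lesssim w$.

Choose fresh values $z^{(1)},z^{(2)},\dots$ for the legs other than $i$ and $j$, using disjoint sets of indeterminates. Let $L_t\subset U$ be the sum of the images of the first $t$ maps $x_i\mapsto T(x_i,z^{(l)})$, with $L_0=0$. There is some
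\[t\le\frac{\dim U}{\max(v,1)}\lesssim k^\e\qquad\text{with}\qquad\dim L_{t+1}-\dim L_t\le v.\]
Let $p$ be a projection of $V_j$ onto $L_t$ in which $z^{(t+1)}$ does not occur. By \eqref{sat}, the inclusion map of $L_t$ lies in $Y_j$, so $pT\in\cL$. The generic $ij$-slice of $(1-p)T$, taken at $z^{(t+1)}$, has rank at most $v$. So $(1-p)T\in\cH_{ij}(v)\subset\cN$, and \eqref{linearise} follows.

Finally we apply Lemma \ref{lattice}(2) with $\cQ=\cQ_j$ and $\cG=\cF_j(w)\cap\bigcap_{e\not\ni j}\cH_e(w)\subset\cM$. Take $X^\circ=X$ if the location of $X$ avoids $j$, and $Y_j^\circ=\cL$. For $e\ni j$, take $\cH_e(w')^\circ=\cF_j(w)$ if $w'\ge w$, and $\cH_e(w')^\circ=0$ if $w'\le v$. By \eqref{Nsplit}, all these spaces are built from $\fX_1$. Distributivity gives
\[\cM\subset(\cF_j(w)+\cQ_j)\cap\bigcap_{e\not\ni j}\cH_e(w)\subset\cG+\cQ_j.\]
The inclusion $\cM\cap X\subset X^\circ+\cQ_j$ follows from \eqref{linearise} for $X=Y_j$, and is immediate in the other cases. So $\cM$ is good, and the proof is complete.
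\end{proof}

\section{The linear lower bound for products of identity tensors}\label{seclower}

The obstruction in this section is a top Chern class. Chen and Zhao \cite{CZ} use this kind of obstruction to bound the strength of the determinant. We need two standard facts. Pullback along a torsor under a vector bundle is an isomorphism on Chow groups \cite[Lemma 2.2]{Totaro}. A vector bundle with a nowhere vanishing section has zero top Chern class \cite[Chapter 3]{Fulton}.

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $\F$ is algebraically closed. Write $P=\{J_1,\dots,J_m\}$. Every member of $R$ has a part that splits some $J_s$. So if $\rk_R\Delta_P=r<n$, then
\[\Delta_P=\sum_{l=1}^rf_l(x_{S_l})g_l(x_{S_l^c}),\]
where each $S_l$ splits a part of $P$.

Choose $j_s\in J_s$ and put $N_s=d^s(|J_s|-1)$. Give $j_s$ the weight $\omega_{j_s}=-N_s$, and every other $j\in J_s$ the weight $\omega_j=d^s$. The total weight of a set $S$ is $\omega(S)=\sum_sc_sd^s$, where $|c_s|<d$, and $c_s\ne0$ exactly when $S$ splits $J_s$. Looking at the first non-zero $c_s$ modulo $d$, we see that $\omega(S_l)\neq0$ for every $l$.

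Let $u_1,\dots,u_n$ be the homogeneous coordinates on $\mathbb P^{n-1}$. For each $s$, the bundle map
\[\mathcal O(-N_s)^{\oplus n}\to\mathcal O,\qquad y\mapsto\sum_tu_t^{N_s}y_t,\]
is surjective. Let $X$ be the fibre product, over all $s$, of the preimages of the section $1$. It is a torsor under a vector bundle on $\mathbb P^{n-1}$. Its Chow ring is therefore $\mathbb Z[\eta]/(\eta^n)$, where $\eta=c_1(\mathcal O_X(1))$.

On $X$, let $x_{j_s}$ be the tautological vector $y$ of the $s$th factor, and let $x_j=(u_t^{d^s})_{t\in[n]}$ for the other $j\in J_s$. Then $x_j$ is a section of $\mathcal O_X(\omega_j)^{\oplus n}$, and $\Delta_P(x)=1$. Hence $(f_l(x_{S_l}))_{l\le r}$ is a nowhere vanishing section of $\bigoplus_l\mathcal O_X(\omega(S_l))$. The top Chern class of this bundle is $\eta^r\prod_l\omega(S_l)$, which is non-zero because $r<n$. This is a contradiction.
\end{proof}

\section{The optimal bound for the least common refinement}\label{secupper}

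We now prove Theorem \ref{upper}. After deleting repeated families we may assume that $h=O_d(1)$. We write $R=R_{[h]}$, and call a partition \emph{allowed} if it refines a member of $R$.

The technique of Section \ref{technique} loses factors $k^{o(1)}$. We will arrange that they affect only a remainder of $R$-rank $k^{d-2+o(1)}$, so that they disappear from the final bound.

\subsection{Reduction to polynomial side lengths}

The next proof is a variant of the fragmentation argument of \cite{Karam}; compare also \cite[Section 13]{Sheshadri}. We carry it out on formal polynomials, so that the lengths of the decompositions are preserved.

\begin{proposition}\label{reduce}
If $\rk_{R_i}T\le k$ for all $i$, then $T=\sum_PT_P$, summed over all partitions $P$ of $[d]$, with the following properties.
\begin{enumerate}
\item For each $i$, the tensor $T_P$ is a sum of at most $k$ products along partitions $Q\in R_i$ with $P\prec Q$.
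\item For the discrete partition $P$, we have $T_P\in W_1\otimes\dots\otimes W_d$ for some subspaces $W_j\subset V_j$ of dimension at most $(2k)^{O_d(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider commuting symbols, each with a non-empty \emph{support} $S\subset[d]$ and a \emph{value} in $V_S$. A \emph{form} with support $S$ is a linear combination of monomials whose symbols have supports partitioning $S$. It has a value in $V_S$, and we call it a \emph{relation} if this value is zero.

We claim that, given $N$ symbols and finitely many relations, we can replace each symbol by a form with the same support and value, in $(2N)^{O_d(1)}$ symbols altogether, so that every relation becomes the zero polynomial.

Order the subsets of $[d]$ by size, breaking ties arbitrarily. We induct on the last support $J$ of a symbol occurring in a relation. If there is none, the relations are already zero. Write the relations as
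\[\rho_t=\sum_lA_lg_{t,l}+F_t,\]
where the $A_l$ are the symbols with support $J$, and the forms $g_{t,l}$ and $F_t$ involve only earlier supports. Let $g_l$ be the tuple of values of the forms $g_{t,l}$ as $t$ varies. After an invertible linear change of the $A_l$, we may assume that $g_1,\dots,g_r$ are linearly independent and that $g_l=0$ for $l>r$.

Choose $r$ coordinates on which $g_1,\dots,g_r$ are independent. Each consists of a relation $\rho_t$ whose support contains $J$, and a basis vector for each of its legs outside $J$. Slicing the relations there and solving, we express the values of $A_1,\dots,A_r$ as linear combinations of $r$ slices of values of the $F_t$. Introduce new symbols for the non-scalar slices of the symbols that occur in these. There are at most $rN\le N^2$ of them. Their supports are proper subsets of $J$, because no symbol in $F_t$ has a support containing $J$.

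Replace $A_1,\dots,A_r$ by the resulting forms. Then $\rho_t$ becomes $\rho_t'+\sum_{l>r}A_lg_{t,l}$. Here $\rho'_t$ and the $g_{t,l}$ with $l>r$ are relations involving only earlier supports, and we apply the inductive hypothesis to them. There are at most $2^d$ steps, each replacing $N$ by at most $N+N^2$. This proves the claim.

Now take one symbol for each factor in the $h$ given decompositions, so that $N\le hdk$, and take the differences of the decompositions as relations. After the replacement, all $h$ decompositions become the same form. Let $T_P$ be its value when every symbol whose support is not a part of $P$ is set to zero. Each monomial is retained for exactly one $P$, so $T=\sum_PT_P$. An original factor becomes zero unless its support is a union of parts of $P$, which gives Item 1. For Item 2, let $W_j$ be spanned by the values of the symbols with support $\{j\}$.
\end{proof}

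\subsection{Splitting one part at a time}

In this subsection we return to the setting of Section \ref{setting}. Put $\cN_P=\sum_{J\in P}\cN_J(k)$. If $P\nprec Q$, then some part of $P$ meets two parts of $Q$, and hence
\begin{equation}\label{incomparable}
\cE_Q(k)\subset\cN_P.
\end{equation}

\begin{proposition}\label{split}
We have $\cE_P(k)\cap\cN_P\subset\sum_Q\cE_Q(k)$, where $Q$ ranges over the partitions obtained by splitting one part of $P$ into two.
\end{proposition}

\begin{proof}
Let $P=\{J_1,\dots,J_m\}$ and $T\in\cE_P(k)\cap\cN_P$. For $0\le i\le m$, let $\cN_s^i$ consist of the sums of $\lesssim k$ products across sets that split $J_s$ and split no $J_t$ with $t\le i$, $t\ne s$. We show by induction on $i$ that $T\in\sum_s\cN_s^i$. The case $i=0$ is our assumption.

Suppose that this holds for $i-1$, and merge each of $J_1,\dots,J_{i-1}$. For $s<i$, the space $\cN_s^{i-1}$ is given by a class located at the leg $J_s$. For $s\ge i$, it is $\sum_{e\subset J_s}\cH_e(k)$. Let $\cZ$ be the intersection of the spaces $\cH_e(k)$ over the pairs of current legs lying in different parts of $P$. Then $T\in\cZ$. By Theorem \ref{dist}, $T$ is a sum of tensors in spaces $\cZ\cap X$, where either $X=\cN_s^{i-1}$ with $s<i$, or $X=\cH_e(k)$ with $e\subset J_s$ and $s\ge i$.

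The terms with $s=i$ lie in $\cN_i^{i-1}=\cN_i^i$. For $s\ne i$, the location $S$ of $X$ is disjoint from $J_i$, so $\cZ\subset\cN_{J_i\cup S}(k)$. Lemma \ref{merge}, applied to the current legs, gives
\[\cZ\cap X\subset X^{J_i}+\cN_{J_i}(k)\subset\cN_s^i+\cN_i^i.\]
This completes the induction.

Now merge all parts of $P$. By Theorem \ref{dist}, $T=\sum_sT_s$ with $T_s\in\cE_P(k)\cap\cN_s^m$. The class defining $\cN_s^m$ is a sum of classes $Y_S$ on $V_{J_s}$, one for each bipartition $\{S,J_s\setminus S\}$ of $J_s$. Here $Y_S$ consists of the sums of $\lesssim k$ products across sets that meet $J_s$ exactly in $S$. Lemma \ref{lift} writes $T_s$ as a sum of tensors in the spaces $\cE_P(k)\cap Y_S$. Such a space lies in $\cE_Q(k)$, where $Q$ replaces $J_s$ by $S$ and $J_s\setminus S$. Indeed, $Y_S$ takes care of the new pair of parts, and $\cE_P(k)$ of every other pair.
\end{proof}

\begin{proposition}\label{remainder}
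Let $d\ge2$, and let $T$ be a tensor over $\F$ with sides $k^{O(1)}$ and $\rk_{R_i}T\le k$ for all $i$. Then there are subspaces $U_j$ over $K$ with $\sum_j\dim U_j=O_d(k)$ such that $\Pi_UT$ has a tame $R$-rank decomposition of length $\lesssim k^{d-2}$.
\end{proposition}

\begin{proof}
If $P$ is not allowed, then for some $i$ it refines no member of $R_i$. So $T$ is a sum of at most $k$ products across sets that each split a part of $P$. In particular $T\in\cN_P$.

Let $G$ be the graph in which $ij$ is an edge if the partition into $\{i,j\}$ and singletons is allowed. By the previous paragraph, the $ij$-slices of $T$ have rank at most $k$ for every non-edge. Apply Lemma \ref{tree} with $r=k$. The terms of the first kind lie in $I(U)$ for subspaces with $\sum_j\dim U_j=O_d(k)$. Therefore
\begin{equation}\label{cliques}
\Pi_UT=\sum_PE_P,\qquad E_P\in\cE_P(k),
\end{equation}
where $P$ ranges over the non-discrete partitions into cliques of $G$. We still have $\Pi_UT\in\cN_P$ for every $P$ that is not allowed.

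We remove the partitions that are not allowed from \eqref{cliques}, in order of increasing number of parts. When we reach $P$, every other remaining partition $Q$ is allowed or has at least $|P|$ parts. In both cases $P\nprec Q$. Hence $E_P\in\cN_P$ by \eqref{incomparable}. Proposition \ref{split} lets us distribute $E_P$ among partitions obtained by splitting one part of $P$ into two. These are again partitions into cliques. None of them is discrete: otherwise $P$ would consist of one edge of $G$ and singletons, and would be allowed.

At the end, every partition in \eqref{cliques} is allowed and has at most $d-1$ parts. Corollary \ref{leaves} gives the bound.
\end{proof}

\subsection{Returning to a finite field}

The following argument averages Galois-conjugate flags. The idea comes from the descent of Derksen's $G$-stable rank \cite{Derksen}; see also \cite[Section 3.1]{Methawisal}. We use a tower of quadratic extensions in order to keep control of the remainder.

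\begin{lemma}\label{descent}
Let $\F'/\F$ be an extension of finite fields of degree $2^r$, and let $T$ be a tensor over $\F$. Suppose that $T-E\in I(U')$ over $\F'$, with $\sum_j\dim U_j'=c$. Then there are subspaces $U_j$ over $\F$ with $\sum_j\dim U_j\le dc$ such that the $R$-rank of $\Pi_UT$ over $\F$ is at most $2^{O_d(r^2)}$ times the $R$-rank of $E$ over $\F'$.
\end{lemma}

\begin{proof}
Let $\F^{(i)}$ be the subfield over which $\F'$ has degree $2^i$. For $i=0,\dots,r$ we construct a tensor $E_i$ over $\F'$, and flags
\[V_j=W_j^0\supset W_j^1\supset\dots\supset W_j^{2^i+1}=0\]
defined over $\F^{(i)}$, such that
\[\sum_j\sum_{a\ge1}\dim W_j^a=2^ic,\qquad T-E_i\in\sum_{a_1+\dots+a_d\ge2^i}W_1^{a_1}\otimes\dots\otimes W_d^{a_d}.\]
We start with $W_j^1=U_j'$ and $E_0=E$.

Given stage $i<r$, let $\sigma$ generate $\operatorname{Gal}(\F'/\F^{(i+1)})$. Then $\sigma^2$ preserves the flags. Two flags have a common adapted basis, so there is a decomposition $V_j=\bigoplus_{0\le a,b\le2^i}V_j^{a,b}$ in which $a$ is the level for $W_j$ and $b$ is the level for $\sigma W_j$. The new flag is
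\[\widetilde W_j^l=\sum_{a+b=l}(W_j^a\cap\sigma W_j^b)=\bigoplus_{a+b\ge l}V_j^{a,b}.\]
It is $\sigma$-stable, hence defined over $\F^{(i+1)}$, and its sum of dimensions is twice the old one.

The decompositions of the $V_j$ divide $T$ into $(2^i+1)^{2d}$ components. A component with $\sum_ja_j<2^i$ equals the corresponding component of $E_i$. Since $\sigma T=T$, a component with $\sum_jb_j<2^i$ equals that of $\sigma E_i$. Let $E_{i+1}$ be the sum of the components of $T$ of at least one of these two kinds. It has the required property, and $\rk_RE_{i+1}\le(2^i+1)^{2d}\rk_RE_i$.

At stage $r$, put $U_j=W_j^{\lceil2^r/d\rceil}$. Then $\sum_j\dim U_j\le dc$ and $T-E_r\in I(U)$. With projections defined over $\F$, we have $\Pi_UT=\Pi_UE_r$, whose $R$-rank over $\F'$ is at most $2^{O_d(r^2)}\rk_RE$. To obtain a decomposition over $\F$, expand every factor in an $\F$-basis of $\F'$ and apply an $\F$-linear map $\F'\to\F$ that fixes $1$. This multiplies the length by at most $2^{rd}$.
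\end{proof}

\subsection{Proof of the upper bound in the general case}

\begin{proof}[Proof of Theorem \ref{upper}]
We induct on $d$, starting from $C_1=1$. Let $d\ge2$, and let $C$ be a constant that works for all smaller orders.

Suppose that no $C_d$ exists. For each $\nu$, take a counterexample to the constant $\nu^d$, over some field, and multiply its parameter $k$ by $\nu$. This gives a sequence with
\[k\to\infty,\qquad\rk_{R_i}T\le k\ \text{ for all }i,\qquad\rk_RT>\nu k^{d-1}.\]
Passing to a subsequence, we may assume that the families do not depend on $\nu$.

Apply Proposition \ref{reduce}. If $P$ is not discrete, merge its parts. By Item 1 and the inductive hypothesis, $\rk_RT_P\le Ck^{d-2}$. So we may replace $T$ by the term of the discrete partition, and $\rk_RT/k^{d-1}$ still tends to infinity. By Item 2, we may now assume that the sides of $T$ are $k^{O_d(1)}$.

Proposition \ref{remainder} writes $T$ over $K$ as a sum of $O_d(k)$ products across single legs and $\lesssim k^{d-2}$ products along members of $R$. This identity involves polynomially many tame entries, so the product of their denominators is a non-zero polynomial of degree at most $k^{\log k}$.

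If $\F$ is infinite, specialise the indeterminates to a point over $\F$ where this polynomial does not vanish. If $\F$ is finite, such a point exists over an extension of degree $2^r=O((\log k)^2)$. We then apply Lemma \ref{descent}, at the cost of a factor $2^{O_d(r^2)}=k^{o(1)}$. In both cases we obtain subspaces $U_j$ over $\F$ with
\[\sum_j\dim U_j=O_d(k),\qquad\rk_R(\Pi_UT)\le k^{d-2+o(1)}.\]

By \eqref{peel}, $T-\Pi_UT$ is a sum of $O_d(k)$ tensors $u(x_j)T'$. Each $T'$ has rank at most $k$ for each of the families obtained from $R_1,\dots,R_h$ by deleting $j$ from their partitions. The least common refinement of these families is obtained from $R$ in the same way. The inductive hypothesis therefore gives $\rk_R(u(x_j)T')\le Ck^{d-2}$. Altogether,
\[\rk_RT\le O_d(k)\cdot Ck^{d-2}+k^{d-2+o(1)}=O_d(k^{d-1})\]
for all $\nu$ in a set of the ultrafilter. This contradicts $\rk_RT/k^{d-1}\to\infty$.
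\end{proof}

\end{document}
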